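\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\bar\eta}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\begin{document}

\title{\Large\bf The Saturation Scale in Running Coupling Evolution with a Unitary Veto in Rapidities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rapidity veto whose length depends on the dipole sizes is imposed on the Balitsky--Kovchegov equation and shown to preserve unitarity. For a running coupling we prove, for the full non-linear equation, an expansion of $\ln Q_s^2(Y)$ with error $O(Y^{-1/2})$, the order at which the target first matters. Besides the five powers of $Y$ known from formal calculations, the expansion has a sixth target-independent term, proportional to $\ln Y/\sqrt Y$. Its coefficient is a quadratic polynomial in the strength of the veto, whose leading coefficient is positive and is given in closed form. The equation without veto and the kinematically constrained equation are both covered.
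\end{abstract}

\section{Introduction}

The scattering of a small color dipole at large rapidity $Y$ is driven by BFKL evolution \cite{BFKL} until saturation \cite{GLR} stops the growth of the amplitude $N$. For a homogeneous target at large $N_c$ both regimes are described by the Balitsky--Kovchegov equation (BKe) \cite{BK},
\begin{equation}
\partial_YN(x_{01})=\bar\alpha_s\int\frac{d^2x_2}{2\pi}\frac{x_{01}^2}{x_{02}^2x_{12}^2}
\big[N(x_{02})+N(x_{12})-N(x_{02})N(x_{12})-N(x_{01})\big],
\label{BK}
\end{equation}
with $\bar\alpha_s=\alpha_sN_c/\pi$. We write $L=\ln(4/x_{01}^2\Lambda^2)$ and define the saturation line $L_s=\ln(Q_s^2/\Lambda^2)$ by $N(L_s,Y)=\kappa$, for a fixed $0<\kappa<1$.

Higher orders slow this line down. Chachamis, Lublinsky and Sabio Vera \cite{CLS} modeled them with a rapidity veto \cite{veto}, delaying the whole right-hand side of Eq.~(\ref{BK}) by a constant $\eta$. At fixed coupling they derived a saddle point formula for $\lambda=dL_s/dY$, to which Enberg \cite{Enberg} added two subleading terms. With a running coupling they found numerically that the veto matters much less. They also saw $N$ exceed one, and suggested that a correlation between coordinates and rapidity might cure this. The kinematical constraint \cite{BeufKC,DIMST} provides such a correlation.

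With a running coupling, $L_s$ starts with terms in $Y^{1/2}$ \cite{GLR,IIM} and $Y^{1/6}$ \cite{MT,MP}. The most accurate result we know of is due to Beuf \cite{Beuf}. He obtained the terms in $Y^0$, $Y^{-1/6}$ and $Y^{-1/3}$ for a general next-to-leading kernel, gave the remainder as $O(Y^{-1/2})$, and concluded that these five are all the target-independent terms. These calculations use the linearized equation and assume that the solution approaches a front of a given form. Ref.~\cite{Beuf} notes that this assumption has no proof, and we know of no later one.

Here we prove the expansion for the non-linear equation with a size-dependent veto, and show that it has a sixth target-independent term. The result is Eq.~(\ref{main}). The method draws on work on the Fisher--KPP equation: matched expansions \cite{EvS}, their justification through approximate solutions \cite{NRRG}, and barriers built on a traveling wave \cite{FM}. For that equation, Airy corrections in time-dependent media were proved in \cite{Airy}. A $\ln t/t$ term at constant coefficients, analogous to our sixth term, was found in \cite{BBD} and proved by Graham \cite{NRRG}.

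Section~\ref{lin} defines the veto and calculates the saturation line as a formal series. Section~\ref{nonlin} completes this series in the non-linear region and proves that the true solution follows it. The last section summarizes the results and their limits.

\section{A size-dependent veto in BFKL and the saturation line}
\label{lin}

Let $\chi(\beta)=2\psi(1)-\psi(\beta)-\psi(1-\beta)$. The uniform veto of Ref.~\cite{CLS} leads to $\omega e^{\eta\omega}=\bar\alpha_s\chi(\beta)$. For $\beta=\frac12+i\nu$ the right-hand side tends to $-\infty$ as $\nu\to\infty$. On the curve $\eta\omega=-y\cot y+iy$ one has $\eta\omega e^{\eta\omega}=-(y/\sin y)e^{-y\cot y}$, so there is a root with $y\to\pi$ and ${\rm Re}\,\omega\to+\infty$. Rapidly oscillating modes thus outgrow the saddle point. We therefore delay only the daughter dipoles, by an amount which vanishes when a daughter has the size of its parent.

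In complex notation put $x_0=0$, $x_1=r$ and $x_2=r/(1-e^{u/2-i\varphi})$. By symmetry we may take $u>0$, and the measure in Eq.~(\ref{BK}) becomes $d\mu=du\,d\varphi/2\pi$. The larger and the smaller daughter sit at $L+\ell_1$ and $L+\ell_2$, where
\[
\ell_1=\ln|1-e^{-u/2+i\varphi}|^2\le\ln4,\qquad \ell_2=\ell_1+u .
\]
Angular integration gives
\begin{equation}
\int d\mu\,[f(\ell_1)+f(\ell_2)]=\int d\ell\,K(\ell)f(\ell),\quad K=\frac1{|1-e^{-\ell}|},\qquad \int d\mu\,\ell_1=0 .
\label{K}
\end{equation}
The last integral converges absolutely, and $\ell_2$ alone has a density comparable to $\min(1,e^\ell)$.

A daughter is delayed by $\eta\vartheta(\ell_i)$, where $\eta\ge0$ and the profile $\vartheta$ is any measurable function, not zero almost everywhere, with
\begin{equation}
0\le\vartheta(\ell)\le C|\ell| .
\label{prof}
\end{equation}
One example is $\vartheta=1$ outside a window around $\ell=0$ and $\vartheta=0$ inside it. Another is $\vartheta=\ell_+\equiv\max(\ell,0)$ with $\eta=1$, the kinematical constraint of Ref.~\cite{DIMST}.

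As in Ref.~\cite{CLS}, the coupling runs at one loop with the parent size and is frozen in the infrared:
\[
\bar\alpha_s=\frac1{b\,a(L)},\qquad a(L)=\max(L,L_f),\quad L_f>0,\qquad b=\frac{11N_c-2N_f}{12N_c}.
\]
With $t=Y/b$ and $\be=\eta/b$ our equation is
\begin{equation}
\cR[N]\equiv a\,\partial_tN-\int d\mu\,[N_1+N_2-N_1N_2-N]=0,\qquad N_i=N\big(L+\ell_i,\,t-\be\vartheta(\ell_i)\big).
\label{eq}
\end{equation}
Its linear kernel has the eigenvalue
\begin{align*}
\chi(\beta,y)&=\chi(\beta)+\int d\ell\,Ke^{-\beta\ell}(e^{-y\vartheta}-1)=\chi(\beta)-y\,m_1(\beta)+\tfrac12y^2m_2(\beta)+\dots,\\
m_k(\beta)&=\int d\ell\,K(\ell)\,\vartheta(\ell)^ke^{-\beta\ell},
\end{align*}
where $y=\eta\omega$. Let $\gamma\simeq0.6275$ solve $\chi(\gamma)=\gamma\chi'(\gamma)$, and let $\chi$, $m_k$ and their derivatives be taken at $\gamma$ when no argument is shown. We define $v=\chi/\gamma\simeq4.883$, $D=\chi''/2\chi$, $K_3=\chi'''/3\chi''$ and
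\begin{equation}
J=\frac12\Big[\Big(3K_3-\frac1\gamma\Big)m_1'-m_1''\Big],\qquad
\Gamma=\frac{\chi}2\Big[m_2-\frac{(m_1')^2}{\chi''}\Big].
\label{Gamma}
\end{equation}
The numbers $m_2$, $-m_1'$ and $\chi''$ are the integrals of $\vartheta^2$, $\vartheta\ell$ and $\ell^2$ with the positive weight $Ke^{-\gamma\ell}$. Since $\vartheta\ge0$ cannot be proportional to $\ell$, the Cauchy--Schwarz inequality gives $\Gamma>0$.

The constant $\Gamma$ has a simple meaning at fixed coupling. There the saddle point conditions of Ref.~\cite{CLS} become $\lambda=\bar\alpha_s\min_\beta\chi(\beta,\eta\lambda\beta)/\beta$. The minimum equals $v-m_1\eta\lambda+\Gamma(\eta\lambda)^2/v+\dots$, so that
\begin{equation}
\bar\alpha_sv/\lambda=1+m_1\bar\alpha_s\eta-\Gamma(\bar\alpha_s\eta)^2+\dots
\label{fixed}
\end{equation}
Inserting $\bar\alpha_s=1/bL$ in $Y=\int dL/\lambda$ suggests that the last term produces a logarithm. The rest of the paper makes this precise.

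\paragraph{The series ahead of the front.}
Let $X(t)$ be the position of the front, and set
\begin{equation}
x=L-X,\quad \ep=X^{-1/3},\quad z=\ep x,\qquad \dot X=\frac{v}{X\sigma},\quad \sigma=1+\sum_{k\ge2}\sigma_k\ep^k .
\label{X}
\end{equation}
Let $\cR_0$ be the linear part of $\cR$, with $a=L$. We apply it to
\[
T=e^{-\gamma x}\ep^{-1}\Phi(z,\ep),\qquad \Phi=\sum_{k\ge0}\ep^k\phi_k(z),\qquad \phi_k(0)=0,\quad\phi_k'(0)=A_k .
\]
Write $\partial=\partial_z$. On $\Phi$ the operator $-\partial_L$ acts as $\gamma-\ep\partial$, and $\partial_t$ acts as $\chi\ep^3\sigma^{-1}\Omega$, with
\[
\Omega=1-\frac\ep\gamma\partial-\frac{\ep^3}{3\gamma}(z\partial+\ep\partial_\ep-1).
\]
Hence $\cR_0[T]=-(\chi/\sigma\ep)\,e^{-\gamma x}\cE\Phi$, where $\cE$ is a series of differential operators with polynomial coefficients:
\begin{equation}
\cE=\sigma\frac{\chi(\gamma-\ep\partial)}{\chi}-\big[1+\ep^2z+\be\ep^3m_1(\gamma-\ep\partial)\big]\Omega+\frac12\chi m_2\be^2\ep^6+O(\ep^7).
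\label{E}
\end{equation}
At $\eta=0$ it reduces to
\begin{equation}
\cE_0[\sigma]=\ep^2\mathcal A+\ep^3\Big[\sigma_3-DK_3\partial^3+\frac{z-\sigma_2}\gamma\partial+\frac{z\partial+\ep\partial_\ep-1}{3\gamma}\Big]+O(\ep^4),
\label{E0}
\end{equation}
with $\mathcal A=D\partial^2-z+\sigma_2$. We solve the lowest order of $\cE\Phi=0$ by
\[
\phi_0\propto\Ai(\zeta),\qquad \zeta=D^{-1/3}z+\xi_1,\qquad \sigma_2=-D^{1/3}\xi_1,
\]
where $\xi_1\simeq-2.338$ is the largest zero of $\Ai$.

At order $\ep^{k+2}$ the equation is $\mathcal A\phi_k+\sigma_{k+2}\phi_0=F_k$, with $F_k$ known from lower orders. It can always be solved among the functions $p\Ai+q\Ai'$ with polynomial $p,q$. Indeed,
\[
(\partial_\zeta^2-\zeta)(p\Ai+q\Ai')=(p''+2\zeta q'+q)\Ai+(2p'+q'')\Ai' ,
\]
and eliminating $p$ leaves the map $q\mapsto q+2\zeta q'-q'''/2$, which is triangular and invertible on polynomials. Since $\mathcal A\phi_0'=\phi_0$, the condition $\phi_k(0)=0$ fixes $\sigma_{k+2}$. Adding a multiple of $\phi_0$ then gives any required $A_k$.

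\paragraph{Dependence on the veto.}
The $A_k$ are fixed by the non-linear term. In Sec.~\ref{run} we find that $A_0>0$, that $A_0,A_1,A_2$ do not depend on the veto, and that $A_3$ is affine in $\eta$. Put $\sigma=\tilde\sigma+m_1\be\ep^3$. Then Eq.~(\ref{E}) reads
\[
\cE=\cE_0[\tilde\sigma]+\be\ep^4m_1'\partial+\be\ep^5\Big(Dm_1-\frac{m_1''}2-\frac{m_1'}\gamma\Big)\partial^2+\ep^6\Big(\be\,\mathcal U+\frac12\chi m_2\be^2\Big)+O(\ep^7),
\]
where the operator $\mathcal U$ does not depend on $\eta$. The term in $\be\ep^4$ is removed by setting $\Phi=e^{-s\ep^2z}\Psi$ with $s=\be m_1'/2D$. This leaves the conditions at $z=0$ unchanged, and replaces $\partial$ by $\partial-s\ep^2$ and $\ep\partial_\ep$ by $\ep\partial_\ep-2s\ep^2z$. Completing the square produces $-Ds^2\ep^6$. By Eq.~(\ref{E0}), the operator acting on $\Psi$ is
\begin{gather*}
\cE_0[\tilde\sigma]+\be\ep^5\,\mathcal T+\ep^6\big(\be\,\tilde{\mathcal U}+\Gamma\be^2\big)+O(\ep^7),\\
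\mathcal T=\Big(Dm_1-\frac{m_1''}2-\frac{m_1'}\gamma+\frac32K_3m_1'\Big)\partial^2-\frac{m_1'}{2D\gamma}(2z-\sigma_2),
\end{gather*}
with $\tilde{\mathcal U}$ again independent of $\eta$.

It follows that $\tilde\sigma_3$, $\sigma_4$ and the first three coefficients of $\Psi$ do not depend on the veto, and that the fourth is affine in $\eta$. We project the orders $\ep^5$ and $\ep^6$ on $\phi_0$ in $L^2(0,\infty)$, using the virial relations $\langle z\rangle=2\sigma_2/3$ and $\langle D\partial^2\rangle=-\sigma_2/3$. This gives
\begin{equation}
\sigma_3=\sigma_3^{0}+m_1\be,\quad \sigma_4=\sigma_4^0,\quad
\sigma_5=\sigma_5^0+\frac{\sigma_2}3\Big(m_1+\frac JD\Big)\be,\quad
\sigma_6=-g_0-g_1\be-\Gamma\be^2,
\label{sig}
\end{equation}
where $\sigma_k^0$, $g_0$ and $g_1$ are independent of $\eta$. Integration of Eq.~(\ref{X}) yields
\begin{equation}
vt=\tfrac12X^2+\tfrac34\sigma_2X^{4/3}+\sigma_3X+\tfrac32\sigma_4X^{2/3}+3\sigma_5X^{1/3}+\sigma_6\ln X+O(1).
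\label{tX}
\end{equation}
The coefficients from $\sigma_7$ onwards affect only the $O(1)$ term.

\section{The size-dependent veto in the BKe}
\label{nonlin}

Below, $c$ and $C$ denote positive constants which may change from line to line. The initial condition is prescribed for $t\le0$. We assume that, uniformly in $t\le0$,
\begin{equation}
0\le N\le\min(1,Ce^{-\gamma L}),\qquad |\partial_LN|+|\partial_tN|\le Ce^{-L/2},\qquad \lim_{L\to-\infty}N=1 .
\label{data}
\end{equation}
This holds for the usual color transparent initial conditions, such as $N=1-e^{-r^2Q_0^2/4}$.

\subsection{Unitarity and comparison of solutions}
\label{comp}

\paragraph{Comparison.}
Consider locally Lipschitz functions with values in $[0,1]$ which are $O(e^{-\beta L})$ for some $\beta>1/2$, uniformly for $t$ bounded above. Call $\underline N$ a lower barrier if $\cR[\underline N]\le0$ wherever $\underline N>0$. Call $\overline N$ an upper barrier if $\cR[\overline N]\ge0$ wherever $\overline N<1$. At corners $\partial_t$ is the left derivative. If these inequalities hold for $t>t_0$, and $\underline N\le\overline N$ for $t\le t_0$, then $\underline N\le\overline N$ for all $t$.

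To prove this, let $w=\underline N-\overline N$ and $k>\chi(\frac12)/L_f$. If $w$ becomes positive, then for small $\delta$ it touches $\delta e^{kt-L/2}$ for a first time, at a finite $L$. At that point
\[
a\,kw\le a\,\partial_tw\le\int d\mu\,\big[(1-\underline N_2)w_1+(1-\overline N_1)w_2-w\big]\le\chi(\tfrac12)\,w,
\]
a contradiction. The same argument gives a stability bound. If two functions differ by at most $\delta_0e^{-L/2}$ for $t\le0$, and their residuals $\cR$ differ by at most $\delta_1e^{-L/2}$, then the functions differ by at most $C(\delta_0+\delta_1t)e^{kt-L/2}$.

\paragraph{Existence and unitarity.}
With a cutoff $u<u_0$ the measure is finite, and Picard iteration solves Eq.~(\ref{eq}). The iteration preserves $0\le N\le1$, because $N_1+N_2-N_1N_2\in[0,1]$. Dropping the quadratic term gives $N\le Ce^{Ct-\gamma L}$, uniformly in $u_0$.

Now apply the stability bound to $N$ and, in turn, to $N(L,\min(t,0))$, $N(L,t+\delta)$ and $N(L+\delta,t)$. This gives $|\partial_tN|+|\partial_LN|\le Ce^{Ct-L/2}$, again uniformly in $u_0$. By compactness and dominated convergence there is a solution for $u_0=\infty$ with $0\le N\le1$. It is unique in the above class by comparison. These arguments also hold for $a\equiv1$, and for any decay exponent in $(\frac12,1)$.

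\paragraph{Approach to the black disc.}
For $0<q<1/2$ take the ramp $n(L)=\min(1-q,(-\delta L)_+)$. Without delays,
\[
\int d\mu\,(n_1-n)+\int_{-2\le\ell_2\le-1}d\mu\,(1-n_1)n_2\ge c>0\qquad(L\le0)
\]
if $\delta$ is small. Indeed, the second integral is at least $cq\max(n,\delta)$. The first is at least $-C\delta$, and where $n\le1/4$ it is at least $-Ce^{-1/(8\delta)}$, because $\int d\mu\,\ell_1=0$.

The omitted part of the second integral is non-negative. If the ramp moves over a finite distance at a small speed, the time derivative and the delays cost only an amount proportional to that speed, so the ramp is a lower barrier. Starting it far to the left, we obtain
\begin{equation}
\lim_{L\to-\infty}\inf_tN(L,t)=1,\qquad \lim_{t\to\infty}\inf_{L\le L_0}N(L,t)=1\quad\text{for every }L_0 .
\label{black}
\end{equation}

\subsection{The fixed coupling wave}
\label{wave}

Near the front and at large $t$, the variation of the coupling and the veto are both small perturbations. We therefore need the wave of speed $v$ of Eq.~(\ref{BK}), and an inverse of the equation linearized around it. In this subsection $f_i=f(x+\ell_i)$, and
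\[
\cP f=vf'+\int d\mu\,(f_1+f_2-f),\qquad \cQ[f,g]=\int d\mu\,f_1g_2 .
\]
If $|f|,|g|\le C\min(1,e^{-\beta x})$ with $\beta>1/2$, then
\begin{equation}
|\cQ[f,g]|\le Ce^{-x}.
\label{CS}
\end{equation}
This is the Cauchy--Schwarz inequality in Eq.~(\ref{BK}), since $r^{-2}\min(1,r^{2\beta})$ is square integrable in the plane.

The operator $\cP$ multiplies $e^{-\beta x}$ by $P(\beta)=\chi(\beta)-v\beta$, which has a double zero at $\gamma$. By Eq.~(\ref{K}), ${\rm Re}\,P(\gamma+i\nu)<0$ for $\nu\ne0$. Also $|P(\beta+i\nu)|\sim v|\nu|$ at large $\nu$. We can thus fix $\gamma<\gamma'<\gamma_+<1$ so that $P$ has no other zero in the strip $|{\rm Re}\,\beta-\gamma|\le\gamma_+-\gamma$.

Let $E^k_\beta$ be the space of $f$ for which $e^{\beta x}f$ and its first $k$ derivatives are square integrable. Let $\cS$ be the intersection of these spaces over all $k$ and all real $\beta<\gamma_+$. Functions in $\cS$ fall faster than $e^{-\gamma'x}$ on the right and faster than any exponential on the left. Finally, let $\theta$ be a smooth step, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$.

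\paragraph{Existence of the wave.}
For $\underline U=\delta\,x_+e^{-\gamma x}$ and $x>0$ we have
\[
\cP\underline U=\delta\int_{y<0}dy\,K(y-x)|y|e^{-\gamma y}\ge c\,\delta e^{-x}.
\]
By Eq.~(\ref{CS}) this exceeds $\cQ[\underline U,\underline U]$ for small $\delta$.

Next let $\overline U=1$ for $x\le x_a$ and $\overline U=Axe^{-\gamma x}$ for $x\ge x_a$, with $A=e^{\gamma x_a}/x_a$. For $x>x_a$,
\[
\cP\overline U=\int_{y<x_a}dy\,K(y-x)(1-Aye^{-\gamma y})\le(CA-ce^{x_a})e^{-x}.
\]
The first term bounds the region $y<2$. The integrand is negative on $[2,x_a)$, and the second term comes from $[x_a-2,x_a-1]$. The result is negative for large $x_a$.

Solve Eq.~(\ref{eq}) with $a\equiv1$ and $\eta=0$, starting from $\overline U$. By comparison, $N(x+vt,t)$ is non-increasing in $t$ and in $x$, and stays above $\underline U$. Its limit $U$ satisfies $\cP U=\cQ[U,U]$ as a distribution.

\paragraph{Smoothness and tails.}
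For $\beta_1,\beta_2>0$ with $\beta_1+\beta_2<1$, the integral $\int d\mu\,e^{-\beta_1\ell_1-\beta_2\ell_2}$ is finite. Hence $\cQ$ maps $E^k_{\beta_1}\times E^k_{\beta_2}$ to $E^k_{\beta_1+\beta_2}$ for $k\ge1$. For $k=0$ we use the pointwise bound on one factor instead. Since $|P|\sim v|\nu|$, the wave equation gains one derivative at each step. Thus, for all $k$, $U\in E^k_\beta$ for $0<\beta<\gamma$ and $\cQ[U,U]\in E^k_\beta$ for $0<\beta<1$.

The two-sided Laplace transform of $U$ is that of $\cQ[U,U]$ divided by $P$. Moving the inversion contour across $\gamma$ gives $U=(A_0x+B)e^{-\gamma x}$ plus a remainder in $E^k_\beta$, for $\gamma<\beta<\gamma_+$. Here $A_0>0$ because $U\ge\underline U$. We translate $U$ to make $B=0$.

On the left we use the operator $\mathcal Mw=vw'+\int d\mu\,[(1-U_2)w_1-w]$. For $n\ge-1/2$,
\[
e^{-nx}\mathcal Me^{nx}=vn+\int d\mu\,(e^{n\ell_1}-1)-\int d\mu\,U_2e^{n\ell_1}\to-\infty\qquad(x\to-\infty).
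\]
Suppose $w$ is smooth and bounded, with $\mathcal Mw=O(e^{nx})$ for some $n>0$. For large $C$ the function $\pm w-Ce^{nx}-\delta e^{-x/2}$ cannot have a positive maximum: $\mathcal M$ would be non-positive on it there, and positive by the last formula. Letting $\delta\to0$ gives $w=O(e^{nx})$. Since $\mathcal M(1-U)=0$, the function $1-U$ falls faster than any exponential, and by interpolation so do its derivatives. Therefore
\[
U-(1-\theta)-A_0\theta xe^{-\gamma x}\in\cS .
\]

Moreover $U<1$, because $\mathcal M(1-U)$ would be positive at the largest zero of $1-U$. The linearized operator
\[
\cL w=\cP w-\cQ[U,w]-\cQ[w,U]=\mathcal Mw+\int d\mu\,(1-U_1)w_2
\]
annihilates $U'\le0$. At a zero of $U'$ this would force $U'\equiv0$, so $U'<0$ everywhere.

\paragraph{Inversion of $\cL$.}
We have $\cL U=-\cQ[U,U]$. The region $\ell_2\le-x$ shows that $\cQ[U,U]$ is at least $c(1+|x|)$ for $x\le0$ and at least $ce^{-x}$ for $x\ge0$. For $G=\theta e^{-\gamma'x}$, the function $\cL G$ is bounded on the left. On the right it equals $P(\gamma')e^{-\gamma'x}+O(e^{-x})$, with $P(\gamma')>0$. For large $M$, then, $H_0=MU-G$ is comparable to $U$ and
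\begin{equation}
-\cL H_0\ge c\varrho,\qquad \varrho(x)=\begin{cases}1+|x|,&x\le0,\\ e^{-\gamma'x},&x\ge0.\end{cases}
\label{H}
\end{equation}

Given $f\in\cS$, solve $\partial_tw=\cL w-f$ from $w=0$ by the cutoff construction of Sec.~\ref{comp}. The comparison argument applies since $0\le1-U_i\le1$, and gives $|w|\le CH_0$. A weak limit of the time averages of $w$ therefore solves $\cL w=f$, with $|w|\le CU$.

The regularity and contour arguments used for $U$ apply to this $w$. So does the argument on the left, because $\ell_1\le\ln4$ makes $\int d\mu\,(1-U_1)w_2$ fall faster than any exponential. Subtracting a multiple of $U'$ removes the pure $e^{-\gamma x}$ term from the tail. We have shown that
\begin{equation}
\text{for each }f\in\cS\text{ there are }A\in\mathbb R,\ W\in\cS\text{ with }\ \cL(A\theta xe^{-\gamma x}+W)=f .
\label{solve}
\end{equation}
We choose $(A,W)$ to depend linearly on $f$.

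We shall also use $H=H_0+MU'/\gamma$. It obeys the same inequality (\ref{H}), and
\[
H-M(1-\theta)-h\theta e^{-\gamma x}+G\in\cS,\qquad h=MA_0/\gamma>0 .
\]

\subsection{The running coupling front}
\label{run}

\paragraph{An approximate solution.}
Truncate $\Phi$ after $\ep^7$ and $\sigma$ after $\ep^9$, and set
\[
V(x,\ep)=\theta\,T+\big(U-A_0\theta xe^{-\gamma x}\big)+\sum_{k=1}^7\ep^kW^{(k)}(x),\qquad W^{(k)}\in\cS .
\]
Since $\Phi(0,\ep)=0$, the function $\ep^{-1}\Phi(\ep x,\ep)$ is smooth down to $\ep=0$, with all derivatives bounded by polynomials in $x$. In particular $V\to U$ uniformly as $\ep\to0$.

Let $X$ solve Eq.~(\ref{X}) for $t\ge0$, with $X(0)=X_*$ large. For $t<0$ we freeze $\ep$ at $\ep_*=X_*^{-1/3}$, and continue $X$ either as a constant or with the constant slope $\dot X(0)$. Residuals are evaluated only for $t\ge t_*=X_*^2$, where $t$ is comparable to $\ep^{-6}$. The constants in their estimates do not depend on $X_*$.

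A daughter with delay $\tau=\be\vartheta(\ell)$ is evaluated at
\begin{equation}
x+\ell+X(t)-X(t-\tau)=x+\ell+O(\ep_*^3|\ell|).
\label{shift}
\end{equation}
For $\tau\le t/2$, Taylor's formula expands $X(t)-X(t-\tau)$ and $\ep(t-\tau)/\ep-1$ in powers of $\ep$, starting at $\ep^3$ and $\ep^6$ respectively. The remainder of order $n$ is at most $C\ep^n\tau(1+\tau)^n$. For $\tau>t/2$ the same bound holds because $\ep^{-6}\le C\tau$.

By Eq.~(\ref{prof}) the factor $\tau$ cancels the pole of $K$ at $\ell=0$. Powers of $\ell$ and factors $e^{C\ep_*^3|\ell|}$ do not affect convergence against $Ke^{-\beta\ell}$ with $0<\beta<1$. We may therefore expand in $\ep$ under the integral, with controlled remainders.

Write $\cR[V]=\theta\,\cR_0[T]+\cR_{\rm loc}$. The $\phi_k$ and their derivatives fall rapidly for $z>0$ and grow at most polynomially for $z<0$. Since $\cE\Phi=O(\ep^{10})$, we get $\cR_0[T]=O(\ep^9e^{-\gamma x})$ uniformly for $x\ge0$. The other part is localized near the front:
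\begin{itemize}
\item For $x\ge1$, $\cR_{\rm loc}=\cR_0[V-T]+\int d\mu\,V_1V_2$. For $\gamma<\beta<\gamma_+$ we have $V-T=O(e^{-\beta x})$ and $V=O(e^{-\beta x/2})$ on the whole line, and likewise for all derivatives in $x$ and $\ep$. Thus every Taylor coefficient and remainder is $O(e^{-\beta x})$ for all $\beta<\gamma_+$.
\item For $x\le1$, $\cR[V]=a\,\partial_tV-\int d\mu\,[V_1-V+(1-V_1)V_2]$. Each term contains $1-V$ or a derivative of $V$ at a position below $x+2$, and so falls faster than any exponential. Freezing of the coupling matters only for $x<L_f-X$, where its effect is smaller than any power of $\ep$.
\end{itemize}
Hence $\cR_{\rm loc}$ has an expansion in $\ep$ with coefficients in $\cS$. The order $\ep^0$ vanishes by the wave equation. The order $\ep^k$ is
\[
f_k-\cL\big(A_k\theta xe^{-\gamma x}+W^{(k)}\big),
\]
where $f_k\in\cS$ depends only on $\phi_j,W^{(j)}$ with $j<k$ and on $\sigma_j$ with $j\le k$. We cancel it using Eq.~(\ref{solve}). This fixes $A_k$ and $W^{(k)}$, and Sec.~\ref{lin} then supplies $\phi_k$. After seven steps,
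\begin{equation}
|\cR[V]|\le C\ep^8\min(1,e^{-\gamma x}).
\label{res}
\end{equation}

Since $\phi_0''(0)=0$ and $\sigma$ has no linear term, $f_1=0$. So $A_1=0$, $W^{(1)}=0$, and
\begin{equation}
V=U+\ep^2U^{(2)}+O(\ep^3)
\label{V2}
\end{equation}
uniformly in $x$, with a smooth bounded $U^{(2)}$. The functions $\phi_0,\phi_1$ do not depend on the veto, and delays first enter at order $\ep^3$. Thus $f_2$, $A_2$ and $U^{(2)}$ do not depend on it either. Then $\phi_2$ and $\sigma_3$ are affine in $\eta$, and so are $f_3$ and $A_3$. These are the properties used to obtain Eq.~(\ref{sig}).

\paragraph{A bound on the overshoot.}
We claim that
\begin{equation}
V(x,\ep)\le1+C\ep^6 .
\label{over}
\end{equation}
Fix one large $X_*$ and suppose otherwise. Then at arbitrarily late times $V-1$ touches some $\delta(t)=j\ep^6$, $j\ge1$, for the first time, at a point $x_m$. Since $V\to U<1$, these points tend to $-\infty$. At such a point $a\,\partial_tV\ge-C\ep^3\delta$, and the integrand in Eq.~(\ref{eq}) is
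\[
-\delta-(1-V_1)(1-V_2)\le(\delta_1-\delta)-\delta_1\min(1,V_2)+(1-V_1)_+(V_2-1)_+ ,
\]
where $\delta_1$ is $\delta$ at the delayed time of the larger daughter.

The first two terms integrate to at most $\delta(C-c|x_m|)$. In the third, $(1-V_1)_+\le Ce^{x_m}$, while $(V_2-1)_+$ is at most $C\delta(1+|\ell_2|)$ and vanishes for $\ell_2>2|x_m|$. Its integral is $o(\delta)$. Hence $\cR[V]\ge\delta\ge\ep^6$ at late times, contradicting Eq.~(\ref{res}).

\paragraph{Barriers.}
Let $X^\pm$ be defined like $X$, but with $\sigma^\pm=\sigma\mp\ep^7$. For $t<0$ take $X^+$ constant and $X^-$ linear. With $x$ and $\ep$ referring to $X^\pm$, put
\[
N^\pm=V\pm\ep^5H,\qquad \overline N=\min(1,N^+),\qquad \underline N=\max(0,N^-).
\]
By Eq.~(\ref{over}), $N^-\le1-c\ep^5$ and $N^+\le1+C\ep^5$. For $z\ge0$ each $|\phi_k|/\phi_0$ is bounded by a polynomial, so $\Phi\ge\phi_0/2-C\ep^7$. For $x\ge1$,
\[
e^{\gamma x}N^\pm=\ep^{-1}\Phi\pm h\ep^5+O(e^{-(\gamma'-\gamma)x}).
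\]
For large $x$ the first term dominates the error up to $x=1/\ep$, and the second does so beyond. It follows that $N^+\ge c\ep^5e^{-\gamma x}$ for $x\ge0$. Also, at fixed $\ep$, $N^-<0$ for large $x$.

We split $\cR[N^\pm]$ as before. In the part ahead of the front, $\Phi$ is replaced by $\Phi\pm h\ep^6$. By Eqs.~(\ref{E}) and (\ref{E0}),
\[
\mp\,\cE(\Phi\pm h\ep^6)=\ep^7\phi_0+h\ep^8z\,(1+O(\ep))+O(\ep^8).
\]
In the local part the change of speed costs $O(\ep^7\varrho)$, and $H$ contributes $\mp\ep^5\cL H$ at lowest order. For $x\ge1$ the corrections are $O(\ep^6\varrho)+O(\ep^8e^{-\gamma x})$. For $x\le1$ they are $O(\ep^6)$, except in the term $\int d\mu\,(\ep^5H)_1N_2^\pm$. That term equals $\ep^5\cQ[H,U]+O(\ep_*\ep^5\varrho)$, by Eq.~(\ref{shift}) and the bound $|N^\pm-U|\le C\ep_*\min(1,e^{-x/2})$. For large $X_*$, Eq.~(\ref{H}) therefore gives
\begin{equation}
\pm\cR[N^\pm]\ge c\,\ep^5\varrho(x)+\ep^7\theta e^{-\gamma x}\Big[\frac c\ep\,\phi_0(\ep x)+c\,\ep x-C\Big].
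\label{bar}
\end{equation}
On bounded intervals $\phi_0(z)\ge cz$. So the bracket is positive for all $x\ge x_b$, with $x_b$ independent of $\ep$. For $x\le x_b$ the first term dominates. Thus $\pm\cR[N^\pm]\ge c\,\ep^5\varrho$ everywhere.

It remains to check the truncations. The expression $N_1+N_2-N_1N_2$ is non-decreasing in both arguments when they are at most one. Hence $\underline N$ is a lower barrier. Truncating $N^+$ increases the integral in Eq.~(\ref{eq}) by at most
\[
\int d\mu\,(N_1^+-1)_+(N_2^+-1)_+\le C\ep_*^5\ep^5\varrho ,
\]
because both daughters must lie behind the front. Hence $\overline N$ is an upper barrier.

\paragraph{Trapping the solution.}
For $t\le t_*$ we have
\[
\overline N\ge c\ep^5e^{\gamma X^+}e^{-\gamma L}\ \ (x\ge0),\qquad \overline N\ge c\ \ (x\le0),\qquad \overline N=1\ \ (x\le-X^+/2).
\]
For large $X_*$ this lies above the bound on the initial condition in Eq.~(\ref{data}).

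For $t\le t_*$ the function $\underline N$ stays a fixed distance below one, and vanishes beyond a fixed distance ahead of $X^-(t)$. Also $X^-\to-\infty$ as $t\to-\infty$. By the two limits in Eq.~(\ref{black}) there is a $t'>0$ with $\underline N(L,t)\le N(L,t+t')$ for all $t\le t_*$. Comparison now gives, for all $t$,
\begin{equation}
\underline N(L,t-t')\le N(L,t)\le\overline N(L,t+t_*).
\label{trap}
\end{equation}

Both $X^\pm$ satisfy Eq.~(\ref{tX}), so $X^\pm(t+O(1))=X(t)+O(\ep^3)$. Equations (\ref{V2}) and (\ref{trap}) then imply, uniformly in $x$,
\[
N(X+x,t)=U(x)+\ep^2U^{(2)}(x)+O(\ep^3).
\]
Let $U(x_\kappa)=\kappa$. Since $U'<0$, every solution of $N(L_s,t)=\kappa$ obeys
\[
L_s=X+x_\kappa-\ep^2\,U^{(2)}(x_\kappa)/U'(x_\kappa)+O(\ep^3).
\]
Finally we invert Eq.~(\ref{tX}). By Eq.~(\ref{sig}), when its right-hand side is written in terms of $X+m_1\be$, it differs from that at $\eta=0$ by
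\[
(\sigma_2J\be/D)\,X^{1/3}-(g_1\be+\Gamma\be^2)\ln X+O(1).
\]
This completes the proof of our main result.

\paragraph{Result.}
{\it For every profile (\ref{prof}), every $\eta\ge0$ and every initial condition (\ref{data}), the solution of Eq.~(\ref{eq}) satisfies $0\le N\le1$. With $R=\sqrt{2vY/b}$, its saturation scale obeys, as $Y\to\infty$,
\begin{equation}
\boxed{\begin{aligned}
\ln\frac{Q_s^2}{\Lambda^2}={}&R+\frac34\xi_1(DR)^{1/3}+\Big(d_0-m_1\frac\eta b\Big)+\frac{d_1}{R^{1/3}}
+\Big(d_2+\frac{\xi_1J}{D^{2/3}}\frac\eta b\Big)\frac1{R^{2/3}}\\
&+\Big(g_0+g_1\frac\eta b+\Gamma\frac{\eta^2}{b^2}\Big)\frac{\ln R}R+O\Big(\frac1R\Big),
\end{aligned}}
\label{main}
\end{equation}
where $J$ and $\Gamma>0$ are given in Eq.~(\ref{Gamma}). No coefficient depends on the initial condition or on $L_f$. The constants $d_0,d_1,d_2,g_0$ do not depend on the veto, and $g_1$ depends only on its profile. Only $d_0$ and $d_2$ depend on $\kappa$. Moreover}
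\begin{equation}
\sup_x\big|N(L_s+x,Y)-U(x_\kappa+x)\big|=O(Y^{-1/3}).
\label{scaling}
\end{equation}

No target-independent formula can have a smaller error than Eq.~(\ref{main}). A solution advanced by $Y_0$ units of rapidity again satisfies Eq.~(\ref{data}), and the advance changes $R$ by $vY_0/bR$ at leading order.

Ref.~\cite{Beuf} provides an independent check. To first order in $\eta$ the veto amounts to the next-to-leading eigenvalue $-\eta\,m_1(\beta)\chi(\beta)$. In the notation of that paper this gives
\[
N_0=-\be m_1,\qquad N_0-\gamma N_1=\be\gamma m_1',\qquad N_2-DN_0=-\be\,(m_1''/2+m_1'/\gamma).
\]
Its Eqs.~(19)--(21) then reproduce the $\eta$ dependence of the first line of Eq.~(\ref{main}).

The second line is absent from Ref.~\cite{Beuf}. Since $\Gamma>0$, its coefficient can vanish for at most two values of $\eta$ for each profile. For all other values a five-term expansion with remainder $O(Y^{-1/2})$ fails. The new term can be isolated without any unknown constant:
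\begin{equation}
L_s\big|_{2\eta}-2L_s\big|_{\eta}+L_s\big|_{0}=2\Gamma\,\frac{\eta^2}{b^2}\,\frac{\ln R}R+O(1/R).
\end{equation}
For the kinematical profile $\vartheta=\ell_+$ one has $m_1(\beta)=\psi'(\beta)$ and $m_2(\beta)=-\psi''(\beta)$, so that
\begin{equation}
m_1=\psi'(\gamma)\simeq3.38,\qquad \Gamma=\frac{\chi(\gamma)\,\psi''(\gamma)\,\psi''(1-\gamma)}{2\chi''(\gamma)}\simeq11.0 .
\end{equation}

\section{Conclusions}

A veto correlated with the dipole sizes keeps the BKe unitary, as suggested in Ref.~\cite{CLS}. With a running coupling we have proved the expansion (\ref{main}) of the saturation scale up to the order at which the target enters. Its last term is a logarithm, whose $\eta^2$ part is fixed by the curvature of the inverse fixed coupling exponent in Eq.~(\ref{fixed}).

The weak sensitivity to a veto seen numerically in Ref.~\cite{CLS} now has an exact counterpart. Asymptotically the veto only multiplies $Q_s^2$ by $e^{-m_1\eta/b}$. Geometric scaling holds with the leading order fixed coupling profile, Eq.~(\ref{scaling}), whatever the veto. The saturation scales of any two targets have the ratio $1+O(Y^{-1/2})$, which proves, for Eq.~(\ref{eq}), the loss of nuclear dependence predicted by Mueller \cite{MuellerA}.

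We have not evaluated $d_0,d_1,d_2,g_0$ and $g_1$, although the finite recursion above defines them. The last two require the non-linear wave: by the $\ep\partial_\ep$ term of Eq.~(\ref{E0}), a change $\Delta A_3$ shifts $\sigma_6$ by $-\Delta A_3/\gamma A_0$. We have therefore not excluded an accidental zero of the logarithmic coefficient at a particular value such as $\eta=0$ or $\eta=1$. The proof concerns the one-loop parent dipole coupling. It does not cover the uniform veto or the complete next-to-leading equation, and it does not say how accurate the expansion is at present collider energies.

\end{document}
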